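\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,palatino}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Net}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Curvature flow of networks with two triple junctions:\\ a proof without blow--up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Mantegazza, Novaga and Pluda on the
curvature flow of a planar network with two triple junctions. It uses no limits of
rescaled flows, no classification of shrinkers and no local regularity theorem.
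\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a connected network with two triple junctions that moves by
curvature in a strictly convex open set $\Omega\subset\R^2$. Its end--points, if any, are
held fixed on $\partial\Omega$, and its curves meet at angles of $120$ degrees
(Herring condition).

An embedded closed curve stays smooth under this flow until its enclosed area vanishes
\cite{GH,Gr}. For networks, short time existence goes back to Bronsard and Reitich
\cite{BR} and was extended in \cite{MNT,MNPS,GMP}. The long time behavior of networks
with one junction is studied in \cite{MNT,MMN,Pl}. With two junctions, these may
collide, and Mantegazza, Novaga and Pluda obtained the following description
\cite[Theorem~1.1]{MNP}.

\begin{teo}\label{main}
Let $\Omega\subset\R^2$ be open, smooth and strictly convex. Let $\Net_t$, $t\in[0,T)$,
be the maximal smooth curvature flow of a compact regular network with two triple
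junctions, whose end--points, if any, are fixed on $\partial\Omega$.

If $\Net_0$ contains a loop, then $T<+\infty$ and one of the following holds as $t\to T$:
\begin{enumerate}
\item the curvature stays bounded, and the length of a curve joining the two junctions
tends to zero;
\item the curvature stays bounded, and the length of a curve joining a junction to an
end--point tends to zero;
\item the lengths of all the curves of some loop tend to zero, and
$\int_{\Net_t}k^2\,ds\to+\infty$.
\end{enumerate}
If $\Net_0$ is a tree and $T<+\infty$, the curvature is uniformly bounded and 1 or 2
holds. If $T=+\infty$, every sequence $t_i\to+\infty$ has a subsequence along which
$\Net_{t_i}$ converges in $C^{1,\alpha}\cap W^{2,2}$, for all $\alpha\in(0,1/2)$, to a
possibly degenerate regular network with zero curvature.
\end{teo}

The proof in \cite{MNP} is by blow--up, as are the later treatments in \cite{MNPS} and,
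for trees, in \cite{MNP2}. Rescaled networks converge to possibly degenerate shrinkers.
An embeddedness estimate, applied to reflected copies of the network, shows that these
have multiplicity one. The shrinkers are classified in \cite{AL,CG,Hae,Sch,BHM}. The
flat ones are then treated one by one, by the regularity results of \cite{Wh,MMN,INS}
for a line or a triod and by localized integral estimates for a cross.

We replace this chain by three direct estimates.
\begin{itemize}
\item A chord cannot be short compared with the area it cuts off
(Theorem~\ref{chord}). Thus a loop whose area vanishes shrinks to a point, and, if no
area vanishes, nearby points of the network are joined by a path of small diameter.
\item In the latter case the tangent angle, which solves the heat equation on the
network, has small oscillation in small balls up to time $T$ (Proposition~\ref{small}).
\item This smallness absorbs the nonlinear terms in the evolution of $\int k^2\,ds$ and
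bounds the curvature, however short the curves are (Proposition~\ref{bounded}).
\end{itemize}
The only result on networks that we quote is the basic existence and continuation
theorem, Theorem~\ref{exist}. In case 3 we also obtain that the length of the loop is
$O(\sqrt{T-t})$. We do not identify the shape of the shrinking loop, which is the content
of the separate statement \cite[Proposition~1.2]{MNP}.

Several ingredients come from earlier work. Comparing length and area by a two--point
maximum principle is due to Hamilton \cite{Ham}, see also Huisken \cite{Hu2}. It was
brought to networks in \cite{MNT,MNP}, and the second variation in Section~\ref{sec:chord}
is the one computed there. Time--dependent comparison profiles were used by Andrews and
Bryan \cite{AB}. The angle modulo $\pi/3$, and its use as a weight in Huisken's formula
\cite{Hu1}, are taken from Ilmanen, Neves and Schulze \cite[Section~3]{INS}, who follow
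Neves \cite{Ne}. The energy identities go back to \cite{MNT}. The use of the junction
conditions to control short curves appears in \cite{MNPS,MNP2}, and the argument for
$T=+\infty$ is that of \cite{MNP}. What we add is a truncated profile that works in one
face at a time, and the passage from the resulting estimate to a curvature bound through
the continuity of the angle.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:pre} collects the basic
properties of the flow. The chord estimate is proved in Section~\ref{sec:chord}. In
Section~\ref{sec:sing} we study the flow near the maximal time and prove
Theorem~\ref{main}.

\section{Networks with two triple junctions and their evolution}\label{sec:def}

Strict convexity is used in the following form: through each point of $\partial\Omega$
passes a line that meets $\overline\Omega$ nowhere else. On a regular curve, $s$ is the
arclength, $\tau$ the unit tangent, $\nu$ its counterclockwise rotation by $\pi/2$, and
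$\tau_s=k\nu$.

\begin{dfnz}
A \emph{regular network with two triple junctions} is a finite connected graph $\Net$
embedded in $\overline\Omega$, whose edges, called \emph{curves}, are regular up to their
ends. Two vertices, the \emph{junctions}, lie in $\Omega$ and have degree three, and at
each of them the three outgoing unit tangents sum to zero. The other vertices, the
\emph{end--points}, lie on $\partial\Omega$ and have degree one.

In a \emph{degenerate} regular network, embeddedness is not required and some curves may
be constant maps. Each of these is assigned a unit tangent vector, which is used in the
condition at the junctions.
\end{dfnz}

A \emph{loop} is a Jordan curve in $\Net$; it consists of one or two curves. A
\emph{face} is a component of $\R^2\setminus\Net$. The network has at most five curves.
It has $0$, $2$ or $4$ end--points and, by Euler's formula, respectively $2$, $1$ or $0$
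bounded faces. A curve inside a loop can be prolonged in both directions, without meeting
an end--point, until it produces a loop enclosing a smaller region. Hence
\emph{inside every loop there is a face which is the whole region enclosed by a loop}.

\begin{dfnz}
A \emph{curvature flow} is a smooth family of regular networks $\Net_t$ with fixed
end--points, whose curves $\gamma^i:[0,1]\times[0,T)\to\R^2$ have velocity
$\dot\gamma^i=k\nu+\lambda\tau$ for some functions $\lambda$.
\end{dfnz}

A dot denotes the time derivative at a fixed parameter, and $f_t=\dot f-\lambda f_s$ is
the time derivative along the normal motion. Unless otherwise indicated, integrals and
the norms $\|\cdot\|_p$ are taken on $\Net_t$ with respect to arclength. The total length
is $L(t)$. We write $|I|$ for the length of a segment and $|E|$ for the area of a plane
set. Constants $C$ may change from line to line but do not depend on time.

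\section{Preliminary facts}\label{sec:pre}

\subsection{Existence and continuation}

\begin{teo}\label{exist}
A regular network of class $C^2$ has a curvature flow on a maximal interval $[0,T)$,
smooth for positive times. If $T<+\infty$, then as $t\to T$ either the length of some
curve has inferior limit zero, or $\int k^2$ has superior limit $+\infty$.
\end{teo}

See \cite[Theorem~3.18]{MNT} for one junction, and \cite{MNPS} or
\cite[Theorems~1.1 and~1.2]{GMP} in general. For a datum that is only $C^2$, we start
from a positive time. The theorem concerns parametrized solutions, and Lemma~\ref{hull}
shows that they remain embedded in $\overline\Omega$.

\subsection{Geometric properties}

Taken modulo $\pi/3$, the angle $\theta$ of $\tau$ with a fixed axis is independent of
the orientation and continuous across the junctions. On each curve the usual equations
hold:
\begin{equation}\label{evol}
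\theta_s=k,\qquad \theta_t=\theta_{ss},\qquad k_t=k_{ss}+k^3,\qquad
(k_s)_t=k_{sss}+4k^2k_s .
\end{equation}
At a junction, orient the three curves away from it and number them counterclockwise.
They share the velocity $k^i\nu^i+\lambda^i\tau^i$ and the angular velocity $\dot\theta$,
so
\begin{equation}\label{junc}
k^1+k^2+k^3=0,\qquad \sqrt3\,\lambda^i=k^{i-1}-k^{i+1},\qquad
k^i_s+\lambda^ik^i=\dot\theta .
\end{equation}
At an end--point $k=\lambda=0$, hence $k_{ss}=0$. If $\sum$ without indices denotes the
sum over the six curve ends at the junctions, then
\begin{equation}\label{transport}
\frac{d}{dt}\int f=\int(f_t-k^2f)-\sum\lambda f ,
\end{equation}
and the sum vanishes when $f$ is continuous. In particular $L'=-\int k^2$.

A loop $\ell$ has at most two corners, each with exterior angle $\pm\pi/3$. By the
Gauss--Bonnet formula, its enclosed area decreases at the constant rate
\begin{equation}\label{area}
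\int_\ell k\,ds\geq\frac{4\pi}{3}.
\end{equation}

Consider continuous functions on the evolving network that are smooth on each curve. We
call such a function \emph{balanced} at a vertex if its outgoing derivatives there sum to
zero. The angle $\theta$ is balanced at every vertex. The restriction of a smooth
function $\varphi(x)$ on the plane is balanced at the junctions and satisfies
$\varphi_t-\varphi_{ss}=-D^2\varphi(\tau,\tau)$. Thus affine functions and
$|x-x_0|^2+2t$ solve the heat equation on the network.

\begin{lemma}\label{mp}
Let $f$ be balanced at the junctions, with $f_t\leq f_{ss}$ for $t\geq t_0$ and $f\leq0$
at time $t_0$. Suppose that at each end--point $f$ is always nonpositive or always
balanced. Then $f\leq0$.
\end{lemma}
\begin{proof}
Otherwise, for some $\delta>0$, the function $f-\delta(1+t-t_0)$ reaches zero for a first
time. At that point the outgoing derivatives of $f$ are nonpositive and sum to zero, so
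they all vanish. Then $f_{ss}\leq0$ and $f_t=\dot f\geq\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{hull}
The networks $\Net_t$ are embedded, and their convex hulls decrease in time. For each
end--point $P$ and each $t_1>0$ there are a unit vector $e_0$ and $\beta\in(0,1/10)$ such
that
\begin{equation}\label{wedge}
\langle x-P,e_0\rangle\geq4\beta|x-P|\qquad\text{for all }x\in\Net_t,\ t\geq t_1 .
\end{equation}
\end{lemma}
\begin{proof}
The hulls decrease by Lemma~\ref{mp} applied to affine functions. Let $\varphi$ be affine,
zero at a point of $\partial\Omega$ and positive on the rest of $\overline\Omega$. It
cannot vanish at a junction, because it would decrease along one of the three curves. For
$t>0$ it cannot vanish inside a curve, by the strong maximum principle. So only the
end--points lie on $\partial\Omega$. If $\varphi(P)=0$, Hopf's lemma gives
$\varphi_s\neq0$ at $P$. This proves \eqref{wedge} at time $t_1$, and hence later, since
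\eqref{wedge} defines a convex set.

A first self--contact must therefore occur in $\Omega$. Between interior points of curves
it is excluded by the strong maximum principle. If a junction is involved, the other
piece of the network lies locally in one of the three closed sectors of $120$ degrees at
that junction. This is impossible, as its outgoing tangents sum to zero.
\end{proof}

\subsection{Huisken's monotonicity formula}

For $x_0\in\R^2$ and $t<t_1$, let
$\rho(x,t)=(4\pi(t_1-t))^{-1/2}e^{-|x-x_0|^2/4(t_1-t)}$. Along each curve it satisfies
Huisken's identity \cite{Hu1}
\[
\rho_t+\rho_{ss}-k^2\rho=-\rho\,\bigl(k-\langle\nabla\log\rho,\nu\rangle\bigr)^2\leq0 .
\]
Let $f\geq0$ be balanced at every vertex. When we use \eqref{transport} and integrate by
parts twice, the terms at the junctions cancel, leaving
\begin{equation}\label{mono}
\frac{d}{dt}\int f\rho\leq\int(f_t-f_{ss})\rho+\sum_{P}f(P)\,|\nabla\rho(P,t)| .
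\end{equation}
The sum is over the end--points, and
$\int_{-\infty}^{t_1}|\nabla\rho(P,t)|\,dt\leq1/2$ by direct computation. Suppose that
$T<+\infty$ and $t\geq T/2$. Taking $f=1$, and then $t_1=t+r^2$, we get
\begin{equation}\label{ratio}
\int\rho\leq C,\qquad \operatorname{length}\bigl(\Net_t\cap B_r(x_0)\bigr)\leq Cr ,
\end{equation}
with $C$ independent of $x_0$, $t_1$ and $r$.

\section{A geometric estimate}\label{sec:chord}

In this section $T<+\infty$. A \emph{chord} of a face $U$ is a bounded open segment
$I\subset U$ with both ends on the network. Since the network is connected, $U$ is simply
connected (after adding the point at infinity if it is unbounded). So $I$ divides $U$
into two domains, its \emph{sides}. Let $D_I$ be a side of least area and $A_I=|D_I|$.
The set $D_I$ is bounded, so it lies in the convex hull of $\Net_0$. We note that
\begin{equation}\label{path}
A_I\leq M^2|I|^2\quad\text{if the ends of $I$ are joined in $\Net_t$ by a path of length
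at most }M|I| .
\end{equation}
Indeed, a simple such path forms with $I$ a Jordan curve, which encloses one side of $I$
and lies in a closed disk of radius $M|I|/2$.

Fix $t_0<T\leq T_1<+\infty$. For $\eps\in(0,1/2]$ put
\[
\sigma=T_1-t,\qquad a=\eps\sigma,\qquad
h(A,t)=\frac{\eps a}{9}\Bigl(1-\bigl(1-A/a\bigr)_+^3\Bigr),\qquad g=\sqrt h .
\]
The function $h$ is $C^2$, and it does not depend on $A$ for $A\geq a$. As a function of
$A$, $g$ is concave, nondecreasing and zero at the origin, hence subadditive. Moreover,
\begin{equation}\label{hprop}
\frac\eps9\min\{A,a\}\leq h\leq\frac\eps3A,\qquad 0\leq h_A\leq\frac\eps3,\qquad
h_{AA}\geq-\frac{2}{3\sigma},\qquad -h_t\geq\frac h\sigma-\eps h_A .
\end{equation}
The last inequality follows from $-\sigma h_t=h-Ah_A$. We omit the argument $t$ from now
on.

\begin{teo}\label{chord}
Let $U_t$ be an evolving face. Assume that one of the following holds throughout
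$[t_0,T)$.
\begin{itemize}
\item[(i)] $U_t$ is the region enclosed by a loop, and $|U_t|\geq2\sigma$.
\item[(ii)] Every loop has diameter greater than $15\sqrt\sigma$, and $A_I\leq C|I|^2$ for
every chord with an end at an end--point of the network.
\end{itemize}
Then, if $\eps$ is small enough, for all $t\in[t_0,T)$ we have $|U_t|\geq3a$ and
\[
|I|>g(A_I)\qquad\text{for every chord $I$ of }U_t .
\]
\end{teo}

We need two lemmas about a face $U$ at a fixed time.

\begin{lemma}\label{cut}
Let $I_j$ be chords of $U$ lying on one line, and let $E$ be a union of components of
$U\setminus\bigcup_jI_j$. Then
\[
g\bigl(\min\{|E|,|U\setminus E|\}\bigr)\leq\sum_jg(A_{I_j}).
\]
\end{lemma}
\begin{proof}
By subadditivity, it suffices to show that $\bigcup_jD_{I_j}$ covers $E$ or
$U\setminus E$, up to the line. If not, take $x\in E$ and $y\in U\setminus E$ off the
line and outside every $D_{I_j}$. Join them by a polygonal path in $U$ transversal to the
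line. Since $x$ and $y$ are on the same side of each $I_j$, the path crosses each $I_j$
an even number of times. Membership in $E$ changes either at all the crossings of a given
chord or at none. Hence $y\in E$, a contradiction.
\end{proof}

\begin{lemma}\label{diam}
Suppose that $|I|\geq g(A_I)$ for all chords of $U$. Then
\[
\diam D_I\leq|I|+12\sqrt{A_I/\eps}\quad\text{if }A_I\leq a,\qquad\qquad
\diam U\leq\bigl(6+3|U|/a\bigr)\sqrt\sigma\quad\text{if $U$ is bounded}.
\]
\end{lemma}
\begin{proof}
Let $W=D_I$ or $W=U$. Given a unit vector $e$, set
$v(y)=|W\cap\{\langle x,e\rangle>y\}|$. Let $y_0$ be the maximum of $\langle x,e\rangle$
on $\overline I$ if $W=D_I$, and the level at which $v=|U|/2$ if $W=U$. For $y>y_0$ we
have $v(y)\leq|U|/2$, and the slice $W\cap\{\langle x,e\rangle=y\}$ is a union of chords.
Their total length is $-v'(y)$ for almost every $y$, so Lemma~\ref{cut} gives
$-v'\geq g(v)$. Thus $v$ vanishes by the level $y_0+H(v(y_0))$, where
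$H(v)=\int_0^vdw/g(w)$.

Using also $-e$, we find $\diam D_I\leq|I|+2H(A_I)$ and $\diam U\leq2H(|U|/2)$. By
\eqref{hprop}, $H(v)\leq6\sqrt{v/\eps}$ for $v\leq a$, and
$H(v)\leq3(1+v/a)\sqrt\sigma$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chord}]
Write $Q(I)=|I|/g(A_I)$, so that $Q(I)^2\geq3|I|^2/(\eps A_I)$.

On a compact interval of times, the ends of every sufficiently short chord are joined by
a path of length at most $2|I|$, by embeddedness and the Herring condition. By
\eqref{path}, these chords have $A_I\leq4|I|^2$ and $Q^2\geq3/2$. In particular
$A_I/|I|^2$ is bounded at time $t_0$. Choose $\eps$ so small that $Q>1$ for all chords at
time $t_0$, and for all chords that end at an end--point, at any time in $[t_0,T)$. In
case (i) there are no chords of the latter kind.

As long as $Q\geq1$ for all chords, we have $|U_t|\geq3a$. In case (i) this follows from
the assumption. In case (ii) it follows from Lemma~\ref{diam}, because the boundary of a
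bounded face contains a loop. Suppose now, by contradiction, that $Q\leq1$ for some chord
at some time.

\smallskip\noindent\emph{Step 1: a first minimizing chord.}
Let $t_n\to t<T$, and let $I_n$ be chords of $U_{t_n}$ with $Q(I_n)\to Q_\infty\leq1$. We
claim that $U_t$ has a chord with $Q\leq Q_\infty$.

The lengths $|I_n|$ are bounded away from zero, so along a subsequence $\overline{I_n}$
converges to a nondegenerate segment $S$ with ends on $\Net_t$. The components $J_j$ of
$S\cap U_t$ are chords. Each compact connected subset of $U_t\setminus S$ lies, for large
$n$, in one side of $I_n$. So, along a further subsequence, the indicator functions of
$D_{I_n}$ converge almost everywhere to that of a union $E$ of components of
$U_t\setminus S$. We have $|E|=\lim A_{I_n}\leq|U_t|/2$, and by Lemma~\ref{cut}
\[
\sum_j|J_j|\leq|S|=Q_\infty\,g(|E|)\leq Q_\infty\sum_jg(A_{J_j}),
\]
which proves the claim.

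Hence there is a first time $t_*>t_0$ at which some chord has $Q\leq1$, and at that time
$Q$ attains its minimum $Q_*\leq1$ at a chord $I$. Let $p,q$ be the ends of $I$, which
are not end--points of the network. Put $U=U_{t_*}$, $d=|I|$, $D=D_I$ and $A=A_I$. By
continuity $|U|\geq3a$. Therefore $g(\min\{|E|,|U\setminus E|\})=g(|E|)$ for every
$E\subset U$ with area close to $A$.

\smallskip\noindent\emph{Step 2: first variation.}
Near $p$, the chord lies in a sector of $U$ of opening $\pi$, or $2\pi/3$ if $p$ is a
junction. It divides this opening into an angle $\alpha\geq0$ in $D$ and an angle
$\alpha'\geq0$ in the other side.

Move $p$ by a small arclength $\eta$ to $p'$, along the arc of the sector that bounds
$D$. Let $\Delta$ be the set of points with odd winding number for the closed curve made
of $[q,p]$, the arc from $p$ to $p'$, and $[p',q]$. Up to a null set, the symmetric
difference $E$ of $D$ and $\Delta\cap U$ is a union of components of $U\setminus[p',q]$.
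By Lemma~\ref{cut} and minimality, $|p'-q|^2\geq Q_*^2\,h(|E|)$, whether or not the new
segment stays in $U$. The thin triangle $\Delta$ lies in $D$ except for an area
$o(\eta)$, so
\[
|p'-q|=d-\eta\cos\alpha+o(\eta),\qquad |E|=A-\tfrac12d\,\eta\sin\alpha+o(\eta).
\]
Define $\alpha_0\in(0,\pi/2]$ by $4\cot\alpha_0=Q_*^2h_A$. Comparing the first order
terms gives $\cos\alpha\leq\cot\alpha_0\sin\alpha$, that is, $\alpha\geq\alpha_0$. Moving
$p$ along the other arc adds the triangle to $D$, and gives in the same way
$\cos\alpha'\leq-\cot\alpha_0\sin\alpha'$, that is, $\alpha'\geq\pi-\alpha_0$.

Consequently $p$ is not a junction and $\alpha=\alpha_0$. The same holds at $q$. Thus $I$
is transversal to the network at both ends, and nearby segments with ends on the network
at nearby times are again chords. Since $Q>1$ before $t_*$, we conclude that
\begin{equation}\label{first}
Q_*=1,\qquad d^2=h(A),\qquad h_A\sin\alpha=4\cos\alpha .
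\end{equation}

\smallskip\noindent\emph{Step 3: the turning of $\partial D$.}
The boundary of $D$ consists of $I$ and a walk $\Gamma$ in the network from $p$ to $q$.
The walk never reverses direction: it could do so only by turning around an end--point,
whereas $D\subset\overline\Omega$.

Suppose that $A\leq a$. In case (i), $\Gamma$ is a simple arc of the loop. In case (ii),
Lemma~\ref{diam} gives $\diam D\leq13\sqrt\sigma$, so $\Gamma$ contains no loop and is
again simple. Hence $\Gamma$ has $m\leq2$ corners, each with interior angle $2\pi/3$.
\emph{This is the essential use of the number of junctions.} Orient $\Gamma$ with $D$ on
its left. Since $\cot\alpha\leq\eps/12$, the Gauss--Bonnet formula gives
\begin{equation}\label{turn}
\int_\Gamma k\,ds=2\alpha-\frac{m\pi}{3}\geq\frac\pi3-\frac\eps6\geq\eps .
\end{equation}

\smallskip\noindent\emph{Step 4: second variation.}
Move both ends by arclength $s$ in the direction that enlarges $D$, and let them follow
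the normal motion in time. This defines $p(s,t)$, $q(s,t)$ and the area $A(s,t)$. The
function $Z=|p-q|^2-h(A,t)$ is nonnegative for $t\leq t_*$ and vanishes at $(0,t_*)$, so
$Z_t-Z_{ss}\leq0$ there.

Exchanging $p$ and $q$ if necessary, choose coordinates in which, at $(0,t_*)$,
\[
q-p=(d,0),\qquad p_s=(-\cos\alpha,\sin\alpha),\qquad q_s=(\cos\alpha,\sin\alpha).
\]
We have $p_t=p_{ss}$ and $q_t=q_{ss}$. Differentiating
$2A=\int_\Gamma x\wedge dx+q\wedge p$ yields
\[
A_s=\tfrac12(p_s+q_s)\wedge(p-q),\qquad
A_t=-\int_\Gamma k\,ds+\tfrac12(p_t+q_t)\wedge(p-q).
\]
Hence at $(0,t_*)$
\[
A_s=d\sin\alpha,\qquad A_t-A_{ss}=-\int_\Gamma k\,ds-2\sin\alpha\cos\alpha,\qquad
(\partial_t-\partial_s^2)|p-q|^2=-8\cos^2\alpha .
\]
Using \eqref{first} and \eqref{hprop}, we obtain
\begin{align*}
Z_t-Z_{ss}&=-8\cos^2\alpha+h_A\Bigl(\int_\Gamma k\,ds+2\sin\alpha\cos\alpha\Bigr)
+h_{AA}\,d^2\sin^2\alpha-h_t\\
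&\geq h_A\Bigl(\int_\Gamma k\,ds-\eps\Bigr)+\frac{h}{3\sigma}.
\end{align*}
This is positive, by \eqref{turn} if $A\leq a$ and because $h_A=0$ if $A>a$. We have
reached a contradiction.
\end{proof}

\begin{cor}\label{conn}
Suppose that (ii) holds for all faces, with $T_1>T$. Then the areas of the faces are
bounded away from zero. Moreover, there are $M,r_0>0$ such that, for $t\in[t_0,T)$,
$x_0\in\R^2$ and $r\leq r_0$, the set $\Net_t\cap B_r(x_0)$ lies in a single component of
$\Net_t\cap B_{Mr}(x_0)$.
\end{cor}
\begin{proof}
The first claim holds because $a\geq\eps(T_1-T)$. Let $2r_0=\frac\eps3\sqrt{T_1-T}$,
which is at most $g(a)$, and let $M=3+72/\eps$. If two points of $\Net_t\cap B_r(x_0)$
lie in different components, the segment between them contains a chord $I$ whose ends lie
in different components. Since $g(A_I)<|I|<2r\leq g(a)$, we have $A_I<a$, and then
$\sqrt{A_I/\eps}\leq3|I|/\eps$ by \eqref{hprop}. Lemma~\ref{diam} gives
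$\diam D_I\leq(1+36/\eps)|I|$. So the walk along $\partial D_I$ joins the ends of $I$
inside $B_{Mr}(x_0)$, a contradiction.
\end{proof}

\section{Behavior at the maximal time}\label{sec:sing}

Until Section~\ref{sec:proof} we assume that $T<+\infty$.

\subsection{Loops with vanishing area}

\begin{prop}\label{shrink}
If the area enclosed by a loop tends to zero as $t\to T$, then some loop has length at
most $C\sqrt{T-t}$, and $\int k^2\to+\infty$.
\end{prop}
\begin{proof}
Inside the given loop there is a face $U_t$ that is the region enclosed by a loop $\ell$.
By \eqref{area}, $|U_t|=c\,(T-t)$ with $c\geq4\pi/3$. Theorem~\ref{chord}(i) with $T_1=T$
and Lemma~\ref{diam} give $\diam U_t\leq C\sqrt{T-t}$. By \eqref{ratio}, the length of
$\ell$ satisfies the same kind of bound. Finally,
$(4\pi/3)^2\leq\operatorname{length}(\ell)\int k^2$ by \eqref{area} and the
Cauchy--Schwarz inequality.
\end{proof}

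\subsection{The angle when no area vanishes}

\begin{prop}\label{small}
Suppose that the areas enclosed by the loops are bounded away from zero. Then for every
$\delta>0$ there is a constant $C_\delta$ such that, for all $t$ close enough to $T$,
$\Net_t$ carries a continuous function $v$, smooth on each curve, with
\[
|v|\leq\delta,\qquad|v_s-k|\leq C_\delta .
\]
\end{prop}

The proof uses three lemmas. The first provides a real--valued substitute for $\theta$.
For a tree, a lift of $\theta$ will do.

\begin{lemma}\label{lift}
Suppose that the areas of the faces are bounded away from zero. For $t$ close to $T$
there is a bounded function $u$ on the evolving network, balanced at every vertex, with
\[
|u_s-k|\leq C,\qquad|u_t-u_{ss}|\leq C ,
\]
and such that $u-\theta$ is locally constant in a fixed ball around each end--point.
\end{lemma}
\begin{proof}
The $r$--neighborhood of $\Net_t$ has area at most $2rL(0)+\pi r^2$. So each bounded face
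$U^j$ contains at every time a disk of some fixed radius $r_1$. Take such disks
$B_{r_1}(z_j)$ at a time $t_1\geq T-r_1^2/4$. Lemma~\ref{mp}, applied to
$r_1^2-|x-z_j|^2-2(t-t_1)$, shows that $\Net_t$ avoids $B_{r_1/2}(z_j)$ for $t\geq t_1$.

The numbers $c_j=\int_{\partial U^j}d\theta$ lie in $\frac\pi3\Z$, so they are constant
in time. Consider the closed form
\[
\omega=\sum_j\frac{c_j}{2\pi}\,d\arg(x-z_j)-d\chi ,
\]
where $\chi\in C_c^\infty(\R^2)$ is chosen so that $\omega=0$ near the end--points. The
boundaries of the bounded faces generate the cycles of the network. Hence $d\theta-\omega$
has zero periods on the space--time track of the network for $t\geq t_1$, and equals $du$
for some function $u$.

Locally $u=\theta-\varphi$, where $d\varphi=\omega$, and $\varphi$ has uniformly bounded
first and second derivatives along the flow. This gives the two inequalities and the
conditions at the vertices. Lemma~\ref{mp} then bounds $|u|$ by
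$\max_{\Net_{t_1}}|u|+C(t-t_1)$.
\end{proof}

We say that $u$ is \emph{continuous at $(x_0,T)$} if for every $\delta>0$ there are a
ball $B$ centered at $x_0$ and a constant $c$ such that $|u-c|\leq\delta$ on
$\Net_t\cap B$ for all $t$ close enough to $T$.

\begin{lemma}\label{cont}
Let $u$ be as in Lemma~\ref{lift} and let $x_0\in\R^2$. There are times $t_j\to T$ such
that, with $r_j=\sqrt{T-t_j}$,
\begin{equation}\label{good}
\int_{\Net_{t_j}\cap B_{Rr_j}(x_0)}\bigl(|u_s|+|k|\bigr)\,ds\to0\qquad
\text{for every }R>0 .
\end{equation}
Suppose in addition that there is $M$ such that, for every $R$ and all large $j$, the set
$\Net_{t_j}\cap B_{Rr_j}(x_0)$ lies in one component of $\Net_{t_j}\cap B_{MRr_j}(x_0)$.
Then $u$ is continuous at $(x_0,T)$.
\end{lemma}
\begin{proof}
Apply \eqref{mono} to $f=u^2$, with the kernel centered at $(x_0,T)$. Since
$f_t-f_{ss}\leq C-2u_s^2$, the function $\int u_s^2\rho$ is integrable in time up to $T$.
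As $1/(T-t)$ is not, $r_j^2\int u_s^2\rho\to0$ along some sequence $t_j\to T$. On
$B_{Rr_j}(x_0)$ we have $\rho\geq c_R/r_j$ with $c_R>0$, and the length is at most
$CRr_j$. So \eqref{good} follows from the Cauchy--Schwarz inequality and
$|k|\leq|u_s|+C$.

Now fix $\delta$ and $R$, and let $N=\sup|u|$. By \eqref{good} and the additional
hypothesis, for large $j$ there is $c\in[-N,N]$ with $|u-c|\leq\delta$ on
$\Net_{t_j}\cap B_{Rr_j}(x_0)$. We may assume that this ball contains no end--point other
than $x_0$. Then for $t\geq t_j$
\[
\pm(u-c)\leq\delta+C(t-t_j)+2N\,\frac{|x-x_0|^2+2(t-t_j)}{R^2r_j^2},
\]
by Lemma~\ref{mp}. Indeed, the inequality holds at time $t_j$ and at the end--points
other than $x_0$, and both sides are balanced at $x_0$ if it is an end--point. On
$B_{r_j}(x_0)$ the right--hand side is at most $\delta+Cr_j^2+6N/R^2$, which can be made
arbitrarily small.
\end{proof}

At an end--point, the connectedness needed in Lemma~\ref{cont} comes from convexity.

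\begin{lemma}\label{descent}
Let $P$ be an end--point, let $\beta$ be as in \eqref{wedge} for $t\geq T/2$, and put
$M=2/\beta$. Suppose that $t\geq T/2$, that $B_{Mr}(P)$ contains no other end--point, and
that $\theta$ stays within $\beta$ of a constant on each component of
$\Net_t\cap B_{Mr}(P)$. Then every $p\in\Net_t\cap B_r(P)$ is joined to $P$ by a path of
length at most $M|p-P|$.
\end{lemma}
\begin{proof}
On the component containing $p$, the normals are within an angle $\beta$ of six equally
spaced directions. One of the two unit vectors at angle $2\beta$ from $e_0$ is at angle
at least $2\beta$ from all six; call it $e$. On this component
\[
|\langle\tau,e\rangle|\geq\beta/2,\qquad\langle x-P,e\rangle\geq2\beta|x-P| .
\]
Starting at $p$, move along the network so that $\langle x-P,e\rangle$ decreases. At a
junction this is always possible, by the Herring condition. The second inequality keeps
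the path in $B_{Mr}(P)$, and the first bounds its length by $2|p-P|/\beta$. The path must
therefore stop, and it can only stop at $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
The diameters of the loops are bounded away from zero. Choose $t_0<T<T_1$ so close
together that these diameters exceed $15\sqrt{T_1-t_0}$.

Suppose first that there are end--points. Then there is at most one bounded face, and it
is the region enclosed by a loop, so Lemma~\ref{lift} provides $u$. Let $P$ be an
end--point. By \eqref{good} with $x_0=P$, Lemma~\ref{descent} applies at time $t_j$ with
$r=Rr_j$, for every $R$ and all large $j$. So $u$ is continuous at $(P,T)$, by
Lemma~\ref{cont}. As $u-\theta$ is locally constant near $P$, Lemma~\ref{descent} now
applies with a fixed $r$ at all times close to $T$. By \eqref{path}, and since the areas
$A_I$ are bounded, all chords ending at $P$ satisfy $A_I\leq C|I|^2$ at those times.

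Thus, with or without end--points, hypothesis (ii) of Theorem~\ref{chord} holds for all
faces after increasing $t_0$. By Corollary~\ref{conn} and Lemmas~\ref{lift}
and~\ref{cont}, the function $u$ exists and is continuous at $(x_0,T)$ for every $x_0$.
Cover the convex hull of $\Net_0$ by finitely many of the corresponding balls, and glue
the constants $c$ by a partition of unity. This gives a smooth function $w$ on the plane
such that $|u-w|\leq\delta$ on $\Net_t$ for $t$ close to $T$. Take $v=u-w$.
\end{proof}

\subsection{Boundedness of the curvature}

We write $\kappa=\|k\|_\infty$. The following inequalities hold at any time and do not
require a lower bound on the length of each curve.

\begin{lemma}\label{interp}
If the total length and the length of every loop are at least $\ell_0>0$, then, with
$C=C(\ell_0)$,
\begin{align}
\kappa^m&\leq C\int\bigl(|k|^{m-1}|k_s|+|k|^m\bigr),\qquad m=2,3,\label{i1}\\
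\|k_s\|_\infty^2&\leq C\int\bigl(|k_sk_{ss}|+k_s^2\bigr)+C\kappa^4 .\label{i2}
\end{align}
\end{lemma}
\begin{proof}
On any curve, the oscillations of $|k|^m$ and $k_s^2$ are controlled by the respective
integrals. It is therefore enough to bound these functions at one point of each curve. On
a curve of length at least $\ell_0/5$ we use their mean values. There is at least one
such curve, and the remaining curves form a forest.

A leaf of this forest is either an end--point, where $k=0$, or a junction at which the
other two curvatures are already bounded. By the first relation in \eqref{junc}, $k$ is
then bounded on the curve ending at that leaf. Removing the curve and repeating proves
\eqref{i1}. By the other relations in \eqref{junc}, the values of $|k_s|$ at a junction
differ by at most $C\kappa^2$. Since the network is connected, \eqref{i2} follows.
\end{proof}

From \eqref{evol}, \eqref{junc} and \eqref{transport} we get
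\begin{equation}\label{e1}
\frac{d}{dt}\int k^2=-2\int k_s^2+\int k^4+\sum\lambda k^2
\leq-2\int k_s^2+\int k^4+12\kappa^3 .
\end{equation}

\begin{prop}\label{bounded}
If the areas enclosed by the loops are bounded away from zero, then the curvature is
uniformly bounded on $[0,T)$.
\end{prop}
\begin{proof}
Lemma~\ref{interp} holds with a fixed $\ell_0$; for a tree, $L(t)$ is bounded below
because the end--points are distinct and fixed. Also $L(t)\leq L(0)$.

\smallskip\noindent\emph{Step 1: the integral of $k^2$.}
By \eqref{i1} with $m=3$ and Young's inequality,
\begin{equation}\label{k3}
12\kappa^3\leq\frac12\int k_s^2+C\int k^4+C .
\end{equation}
Let $v$ be given by Proposition~\ref{small}. Integrating by parts on each curve,
\[
\int k^4=\int k^3v_s+\int k^3(k-v_s)
\leq3\delta\int k^2|k_s|+6\delta\kappa^3+C_\delta\int|k|^3 .
\]
For small $\delta$, \eqref{k3} and Young's inequality turn this into
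$\int k^4\leq C\delta\int k_s^2+C_\delta$, with $C$ independent of $\delta$. Fix $\delta$
small enough. Then \eqref{e1} and \eqref{k3} give, for $t$ close to $T$,
\[
\frac{d}{dt}\int k^2\leq-\int k_s^2+C .
\]
Hence $\int k^2$ is bounded and $\|k_s\|_2^2$ is integrable on $[0,T)$. By \eqref{i1}
with $m=2$,
\begin{equation}\label{k2}
\kappa^2\leq C\bigl(1+\|k_s\|_2\bigr),\qquad\text{so}\qquad\int_0^T\kappa^2\,dt<+\infty .
\end{equation}

\smallskip\noindent\emph{Step 2: the integral of $k_s^2$.}
By \eqref{evol} and \eqref{transport},
\[
\frac{d}{dt}\int k_s^2=-2\int k_{ss}^2+7\int k^2k_s^2
-\sum\bigl(2k_sk_{ss}+\lambda k_s^2\bigr).
\]
At the junctions, substitute $k_{ss}=\dot k-\lambda k_s-k^3$. The relations \eqref{junc}
give $\sum k_s\dot k=-\sum\lambda k\dot k$ and $\sum\dot\lambda k^2=\sum\lambda k\dot k$.
Therefore $-2\sum k_s\dot k=\frac23\frac{d}{dt}\sum\lambda k^2$. Set
\[
\mathcal E=\int k_s^2-\frac23\sum\lambda k^2+C_0 .
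\]
By \eqref{k2}, for a large constant $C_0$ we have
$1+\|k_s\|_2^2+\kappa^3\leq C\mathcal E$. Moreover,
\begin{align*}
\mathcal E'&=-2\int k_{ss}^2+7\int k^2k_s^2+\sum\bigl(\lambda k_s^2+2k^3k_s\bigr)\\
&\leq-2\|k_{ss}\|_2^2+7\kappa^2\|k_s\|_2^2+C\kappa\|k_s\|_\infty^2+C\kappa^5 .
\end{align*}
By \eqref{i2}, the term $C\kappa\|k_s\|_\infty^2$ is at most
$2\|k_{ss}\|_2^2+C(1+\kappa^2)\|k_s\|_2^2+C\kappa^5$. Thus
$\mathcal E'\leq C(1+\kappa^2)\mathcal E$. By \eqref{k2} and Gronwall's lemma
$\mathcal E$ is bounded, and hence so is $\kappa$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If there is a loop, then $T<+\infty$ by \eqref{area}.

Suppose that $T<+\infty$. If the area enclosed by some loop tends to zero, case 3 holds
by Proposition~\ref{shrink}. Otherwise, and in particular for a tree, the curvature is
bounded by Proposition~\ref{bounded}. The length of each curve then has derivative at
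most $4\kappa+\int k^2\leq C$ in absolute value, so it has a limit as $t\to T$. By
Theorem~\ref{exist}, one of these limits is zero. The corresponding curve is not closed,
since the enclosed areas are bounded below. It therefore joins the two junctions, or a
junction and an end--point, and case 1 or 2 holds.

Suppose now that $T=+\infty$, so the network is a tree. Put $y=\int k^2$. By \eqref{i1},
$\kappa^2\leq C(\sqrt y\,\|k_s\|_2+y)$. Then \eqref{e1} and Young's inequality give
$y'\leq C(1+y)^3$. Also $\int_0^{+\infty}y\,dt\leq L(0)$. The nonnegative function
$1-(1+y)^{-2}$ is thus integrable and has derivative bounded above, so it tends to zero.
Hence $y\to0$.

Parametrize each curve $\gamma$ on $[0,1]$ with constant speed. Then
$\int_0^1|\gamma_{xx}|^2\,dx\leq L(0)^3y\to0$, and the oscillation of $\tau$ on each
curve is at most $\sqrt{L(0)y}\to0$. Given $t_i\to+\infty$, pass to a subsequence along
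which the initial point, the initial unit tangent and the length of every curve converge.
Each curve then converges in $W^{2,2}$, hence in $C^{1,\alpha}$ for $\alpha\in(0,1/2)$,
to an affine map, and its unit tangent converges uniformly to a constant vector. Assign
this vector to the curve if the affine map is constant. The incidence relations and the
Herring condition pass to the limit, which is therefore a possibly degenerate regular
network with zero curvature.
\end{proof}

\end{document}
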